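\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Orbit counting by a minimum principle]
{Orbit counting in conjugacy classes on trees by a minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Kenison and Sharp on the
number of elements in a conjugacy class of a free group that move a vertex of
a metric tree by at most $T$. The proof compares a count of paths with an
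exponential function, using only that a sum of non-negative numbers is at
least as large as each of its terms. It needs no generating function,
Tauberian theorem, renewal theorem or mixing property. With one further
estimate, the same comparison gives their polynomial error term with an
explicit exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite connected graph in which every vertex has degree at least
$3$, and give each edge $a$ a length $l(a)>0$. The fundamental group $F$ of
$G$ is free and acts by isometries on the universal covering tree
$\mathcal T$. Choose a vertex $o\in\mathcal T$ and put
$L(x)=d_{\mathcal T}(o,ox)$ for $x\in F$. The \emph{volume entropy} of
$\mathcal T$ is
\[
 h=\lim_{T\to\infty}\frac1T\log\vol B(o,T),
\]
where $\vol B(o,T)$ is the total length of the ball of radius $T$ about $o$.

When the lengths of the closed geodesics of $G$ generate a dense subgroup of
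$\R$, a theorem of Guillop\'e \cite{Gui} says that
$\#\{x\in F: L(x)\le T\}$ is asymptotic to a positive multiple of $e^{hT}$.
Kenison and Sharp \cite{KS} found the corresponding asymptotic for
\[
 N_{\mathfrak C}(T)=\#\{x\in\mathfrak C: L(x)\le T\},
\]
where $\mathfrak C$ is a conjugacy class. The purpose of this paper is to give
a simpler proof of their result.

\begin{theorem}[Kenison--Sharp]\label{thm:main}
Let $G$ be a finite connected metric graph with all degrees at least $3$, and
assume that no discrete subgroup of $\R$ contains the lengths of all its
closed geodesics. For every non-trivial conjugacy class $\mathfrak C$ of $F$
there is a constant $C>0$ such that
\[
 N_{\mathfrak C}(T)\sim Ce^{hT/2},\quad\text{as }T\to\infty.
\]
\end{theorem}

The method also recovers the error term that they obtained under a Diophantine
hypothesis (see Theorem \ref{thm:error}).

The problem goes back to Huber \cite{Hub}, who solved it for co-compact
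Fuchsian groups. Douma \cite{Dou} treated regular trees, and Parkkonen and
Paulin \cite{PP} negatively curved manifolds. We know of three proofs of
Theorem \ref{thm:main}. The one in \cite{KS} codes $F$ by a subshift of finite
type, continues a generating function to its critical line by spectral
perturbation theory, and applies the Ikehara--Wiener Tauberian Theorem.
Broise-Alamichel, Parkkonen and Paulin \cite[Section 13.1]{BPP} count common
perpendiculars by means of the mixing of the geodesic flow. Baumgartner and
Pollicott \cite{BP} combine a coding of cosets with transfer operators. The
last two works apply to much more general actions.

As in \cite{KS,PP,BPP}, we write an element of $\mathfrak C$ as a closed
geodesic with a tail, so that it is the tails that have to be counted. Their
asymptotic, Proposition \ref{prop:limit} below, contains all the difficulty.
It could be deduced from the renewal theorem for systems \cite{AR,Lal}, or
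from the count of paths in weighted directed graphs due to Kiro, Smilansky and
Smilansky \cite{KSS}, which again rests on the Ikehara--Wiener Theorem. We
prove it directly instead.

The idea is as follows. The counting functions satisfy a linear recursion with
non-negative coefficients, so a lower bound that holds on one long enough
interval holds for ever after. If a counting function rises above its best
exponential lower bound at a single late time, the recursion carries the
excess along every path. Path lengths are asymptotically dense, so the excess
covers a whole interval, and the best lower bound can be improved. This is a
contradiction. Propagating nearly extreme values in this way is an idea from
the proofs of the renewal theorem by Erd\H os, Feller and Pollard \cite{EFP}
and Feller \cite[Chapter XI]{Fel}, and the improvement step resembles the
usual application of a Harnack inequality. In the form given here it needs no
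smoothing, no extraction of a limit function and no classification of the
solutions of a limiting equation. Apart from standard facts about graphs and
matrices, we use only the existence of a Perron--Frobenius eigenvector and the
density of the orbits of an irrational rotation.

Section 2 contains two lemmas on paths. In section 3 we introduce the
recursion and its minimum principle, and in section 4 we prove Theorem
\ref{thm:main}. Section 5 concerns error terms and plays no part in that
proof.

\section{Preliminaries}

Loops and multiple edges are allowed in $G$. From now on \emph{edge} means
oriented edge, $\bar a$ is the reverse of the edge $a$, and $\lambda$ is the
largest edge length. We write $a\to b$, and call $b$ a \emph{successor} of
$a$, if $b$ starts where $a$ ends and $b\ne\bar a$. By the degree hypothesis,
every edge has at least two successors. A \emph{path} is a sequence of edges
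each of which is a successor of the one before, so paths never backtrack. A
path $g_1\cdots g_n$ with $g_n\to g_1$ is a \emph{closed geodesic}.

For edges $a$ and $b$, let
\[
 \cL(a,b)=\{\,l(a_0)+\dots+l(a_{n-1}) :
 n\ge0,\ a=a_0\to a_1\to\dots\to a_n=b\,\}.
\]
Joining paths shows that $\cL(a,b)+\cL(b,b')\subset\cL(a,b')$. The first lemma
is well known.

\begin{lemma}\label{lem:irred}
The set $\cL(a,b)$ is non-empty for all edges $a$ and $b$.
\end{lemma}

\begin{proof}
Fix $a$ and let $X$ be the set of edges $b$ with $\cL(a,b)\neq\varnothing$. It
contains $a$ and the successors of all its members. Suppose that $i(y)$ edges
of $X$ end at the vertex $y$ and that $j(y)$ start there. If $i(y)=1$ then
$j(y)\ge2$, and if $i(y)\ge2$ then $j(y)=\deg y$. Hence $i(y)\le j(y)$, with
equality only when both are $0$ or both are $\deg y$. Since
$\sum_y i(y)=\#X=\sum_y j(y)$, equality holds at every vertex. So $X$ contains
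either all or none of the edges meeting a given vertex. As $G$ is connected,
$X$ contains every edge.
\end{proof}

The hypothesis on lengths enters only through the next lemma.

\begin{lemma}\label{lem:dense}
For each $\eps>0$ there is $R>0$ such that $\cL(a,b)$ meets $[T-\eps,T]$ for
all $T\ge R$ and all edges $a$ and $b$.
\end{lemma}

\begin{proof}
The group generated by the lengths of closed geodesics is finitely generated,
since it lies in the group generated by the edge lengths. If all ratios of
these lengths were rational, it would be cyclic. So there are closed geodesics
whose lengths $\ell_1,\ell_2$ have irrational ratio. Choose an edge $b_1$ on
the first and an edge $b_2$ on the second. By Lemma \ref{lem:irred} we may
travel from $a$ to $b_1$, go $m$ times round the first geodesic, travel to
$b_2$, go $n$ times round the second, and travel to $b$. Thus, for some number
$t_{ab}$,
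\[
 t_{ab}+m\ell_1+n\ell_2\in\cL(a,b)\quad\text{for all integers }m,n\ge0.
\]
Since $\ell_1/\ell_2$ is irrational, there is $Q$ such that
$0,\ell_1,\dots,Q\ell_1$ meet every closed arc of length $\eps$ in
$\R/\ell_2\Z$. So each interval $[T-\eps,T]$ contains a point
$t_{ab}+m\ell_1+n\ell_2$ with $0\le m\le Q$ and $n\in\Z$. Necessarily $n\ge0$
when $T$ is at least
\begin{equation}\label{eq:R}
 R=\max_{a,b}t_{ab}+Q\ell_1+\eps .
\end{equation}
This proves the lemma.
\end{proof}

We shall use the following part of the Perron--Frobenius Theorem. A
non-negative square matrix $M$ is \emph{irreducible} if, for each pair of
indices, the corresponding entry of some power of $M$ is positive.

\begin{theorem}[{\cite[Chapter XIII]{Gan}}]\label{thm:PF}
An irreducible non-negative matrix has an eigenvector with strictly positive
entries whose eigenvalue is the spectral radius.
\end{theorem}

\section{Counting Functions and a Minimum Principle}

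Let $v$ be the image of $o$ in $G$, and identify $F$ with $\pi_1(G,v)$. Each
$x\ne1$ in $F$ is represented by exactly one path from $v$ to $v$, and the
length of this path is $L(x)$.

For an edge $a$ and $T\in\R$, let $N_a(T)$ be the number of paths of length at
most $T$ that begin with the edge $a$ and end at $v$. The function $N_a$ is
non-decreasing and vanishes for $T\le0$. Deleting the first edge of a path
gives
\begin{equation}\label{eq:rec}
 N_a(T)=\chi_a(T)+\sum_{b:\,a\to b}N_b(T-l(a)),
\end{equation}
where $\chi_a(T)\in\{0,1\}$ counts the path consisting of $a$ alone.

We compare $N_a$ with an exponential solution of the homogeneous recursion.
This solution appears in the work of Lim \cite[Theorem 4]{Lim}.

\begin{lemma}\label{lem:U}
There are numbers $s>0$ and $0<u_a\le1$ such that the functions
$U_a(T)=u_ae^{sT}$ satisfy
\[
 U_a(T)=\sum_{b:\,a\to b}U_b(T-l(a)).
\]
\end{lemma}

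\begin{proof}
Let $M_s(a,b)=e^{-sl(a)}$ if $a\to b$, and $M_s(a,b)=0$ otherwise. The
spectral radius of $M_s$ is continuous in $s$ and tends to $0$ as
$s\to\infty$. It is at least $2$ at $s=0$, because all row sums of $M_0$ are
at least $2$. It therefore equals $1$ for some $s>0$. By Lemma
\ref{lem:irred} and Theorem \ref{thm:PF}, there is a strictly positive vector
$u$ with $M_su=u$, which is the required identity. Scale $u$ so that its
entries are at most $1$.
\end{proof}

\begin{definition}
A \emph{supersolution} is a family $D=(D_a)$ of functions $\R\to\R$, indexed
by the edges, such that
\[
 D_a(T)\ge\sum_{b:\,a\to b}D_b(T-l(a))\quad\text{for all $a$ and $T$}.
\]
We say that $D\ge0$ on a set if every $D_a$ is non-negative there.
\end{definition}

Write $N=(N_a)$ and $U=(U_a)$. For every real $c$, both
\[
 N-cU\qquad\text{and}\qquad cU-N-1
\]
are supersolutions, by (\ref{eq:rec}) and Lemma \ref{lem:U}. For the first
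this is because $\chi_a\ge0$. For the second it is because $\chi_a\le1$ and
$a$ has at least two successors.

\begin{lemma}[Minimum principle]\label{lem:min}
Let $D$ be a supersolution with $D\ge0$ on $[S,S+\lambda]$. Then
\begin{enumerate}
\item[(i)] $D\ge0$ on $[S,\infty)$;
\item[(ii)] $D_a(T+t)\ge D_b(T)$ whenever $T\ge S$ and $t\in\cL(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D\ge0$ on $[S,S']$, where $S'\ge S+\lambda$, then the defining inequality
shows that $D\ge0$ on $[S,S'+\min_a l(a)]$. Induction gives (i). We may now
discard all terms but one in that inequality, so $D_a(T+l(a))\ge D_b(T)$ when
$a\to b$ and $T\ge S$. Repeating this along a path gives (ii).
\end{proof}

\begin{corollary}\label{cor:bounds}
Each ratio $N_a/U_a$ is bounded on $\R$ and has a positive lower limit as
$T\to\infty$. Moreover, $s=h$.
\end{corollary}

\begin{proof}
For large $c$ we have $cU-N-1\ge0$ on $[-\lambda,0]$. By Lemma
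\ref{lem:irred}, there is $S$ with $N_a(S)\ge1$ for all $a$, so for small
$c>0$ we have $N-cU\ge0$ on $[S,S+\lambda]$. Lemma \ref{lem:min}(i) gives the
two bounds.

Summing over the edges that start at $v$, we see that $\#\{x\in F:L(x)\le T\}$
lies between two positive multiples of $e^{sT}$ for large $T$. The tree
$\mathcal T$ is tiled by the $F$-translates of a bounded fundamental domain of
finite total length, so the same is true of $\vol B(o,T)$. Hence $s=h$.
\end{proof}

\section{Convergence and Conjugacy Classes}

\begin{proposition}\label{prop:limit}
There is $c>0$ such that $N_a(T)\sim cu_ae^{hT}$, as $T\to\infty$, for every
edge $a$.
\end{proposition}

\begin{proof}
Let
\[
 c=\min_a\,\liminf_{T\to\infty}\frac{N_a(T)}{U_a(T)}.
\]
By Corollary \ref{cor:bounds}, $0<c<\infty$. If the proposition fails for this
$c$, there are an edge $b$ and $\eps>0$ such that
\begin{equation}\label{eq:excess}
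 N_b(S)\ge(ce^{h\eps}+\eps)\,U_b(S)
\end{equation}
for arbitrarily large $S$. Take $R$ from Lemma \ref{lem:dense}, and put
\[
 \kappa=\eps u_be^{-h(R+\lambda)},\qquad D=N-(c-\kappa/2)U.
\]
By the definition of $c$, we can choose $S$ satisfying (\ref{eq:excess}) and
so large that $D\ge0$ on $[S,\infty)$. Since $N_b$ is non-decreasing,
\[
 D_b\ge N_b(S)-cU_b(S+\eps)\ge\eps U_b(S)\quad\text{on }[S,S+\eps].
\]
Let $a$ be any edge and let $T\in[S+R,S+R+\lambda]$. Lemma \ref{lem:dense}
provides $t\in\cL(a,b)$ with $T-t\in[S,S+\eps]$. By Lemma \ref{lem:min}(ii),
\[
 D_a(T)\ge D_b(T-t)\ge\eps U_b(S)=\kappa e^{h(S+R+\lambda)}\ge\kappa U_a(T).
\]
Thus the supersolution $D-\kappa U=N-(c+\kappa/2)U$ is non-negative on an
interval of length $\lambda$. By Lemma \ref{lem:min}(i), it is non-negative
from then on. This contradicts the definition of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
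Take the path representing an element $x\neq1$, and remove its first and last
edges for as long as they are reverses of each other. This writes it uniquely
as $\bar w\gamma w$, where $\gamma=g_1\cdots g_n$ is a closed geodesic, $w$ is
a possibly empty path from the initial vertex of $\gamma$ to $v$, and $\bar w$
is the reverse of $w$. As for cyclically reduced words, two elements are
conjugate exactly when their closed geodesics differ by a cyclic permutation.
So $\mathfrak C$ corresponds to the set $\Gamma$ of distinct cyclic
permutations of one closed geodesic, of length $\ell$ say.

For $\gamma=g_1\cdots g_n\in\Gamma$, let $E(\gamma)$ be the set of edges,
other than $g_1$ and $\bar g_n$, that start at the initial vertex of $\gamma$.
This set is non-empty because that vertex has degree at least $3$. If $w$ is a
non-empty path from that vertex to $v$, then $\bar w\gamma w$ is a path
exactly when the first edge of $w$ lies in $E(\gamma)$, and its length is
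$\ell+2l(w)$. At most $\#\Gamma$ elements of $\mathfrak C$ have $w$ empty.
Therefore
\begin{equation}\label{eq:class}
 N_{\mathfrak C}(T)=\sum_{\gamma\in\Gamma}\sum_{a\in E(\gamma)}
 N_a\Bigl(\frac{T-\ell}{2}\Bigr)+O(1).
\end{equation}
Proposition \ref{prop:limit} now gives $N_{\mathfrak C}(T)\sim Ce^{hT/2}$,
with
\[
 C=ce^{-h\ell/2}\sum_{\gamma\in\Gamma}\sum_{a\in E(\gamma)}u_a>0.\qedhere
\]
\end{proof}

\section{Error terms}

Kenison and Sharp \cite[Section 5]{KS} proved the next theorem with an
unspecified positive exponent in place of $1/(2\beta+3)$. They used
Dolgopyat's bounds for transfer operators and contour integration. We use the
minimum principle and a sum of squares.

\begin{theorem}\label{thm:error}
In the setting of Theorem \ref{thm:main}, suppose that $G$ has closed
geodesics of lengths $\ell_1,\ell_2$ whose ratio $\alpha=\ell_1/\ell_2$ is
Diophantine: there are $\theta>0$ and $\beta\ge1$ with
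$|q\alpha-p|\ge\theta q^{-\beta}$ for all integers $p$ and $q\ge1$. Then
\[
 N_{\mathfrak C}(T)=Ce^{hT/2}+O\bigl(e^{hT/2}\,T^{-1/(2\beta+3)}\bigr).
\]
\end{theorem}

Throughout this section $0<\eps<1$, and constants do not depend on $\eps$.

\begin{lemma}\label{lem:dioph}
Under the hypotheses of Theorem \ref{thm:error}, there is $K\ge1$ such that
Lemma \ref{lem:dense} holds with $R=K\eps^{-\beta}$.
\end{lemma}

\begin{proof}
For an integer $Q\ge1$, Dirichlet's approximation theorem gives coprime
integers $p,q$ with $1\le q\le Q$ and $|q\alpha-p|\le1/Q$. Hence
$q\ge(\theta Q)^{1/\beta}$. For $0\le m<q$, the point $m\alpha$ is within
$1/q$ of $mp/q$, and the points $mp/q$ run through all multiples of $1/q$
modulo $1$. So $0,\ell_1,\dots,Q\ell_1$ meet every closed arc of length
$3\ell_2/q$ in $\R/\ell_2\Z$. We may therefore take
$Q=\lceil\theta^{-1}(3\ell_2/\eps)^\beta\rceil$ in (\ref{eq:R}).
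\end{proof}

Put $f_a=N_a/U_a$. These functions are non-negative and bounded, and they
vanish for $T\le0$. The next proof is the familiar variance computation for a
Markov chain; compare the relative entropy method of \cite{MMP}.

\begin{lemma}\label{lem:L2}
For $t\in\cL(a,b)$ we have $\|f_a(\cdot+t)-f_b\|_{L^2(\R)}=O(t)$.
\end{lemma}

\begin{proof}
The matrix $p_{ab}=M_h(a,b)u_b/u_a$ is irreducible and has row sums $1$.
Theorem \ref{thm:PF}, applied to its transpose, gives numbers $\pi_a>0$ with
$\sum_a\pi_ap_{ab}=\pi_b$. Dividing (\ref{eq:rec}) by $U_a(T)$, we get
\[
 f_a(T)=r_a(T)+\sum_bp_{ab}f_b(T-l(a)),
\]
where $r_a=\chi_a/U_a$ is integrable on $\R$. It follows that
\[
 \sum_bp_{ab}\bigl(f_a(T)-f_b(T-l(a))\bigr)^2
 =\sum_bp_{ab}f_b(T-l(a))^2-f_a(T)^2+2f_a(T)r_a(T).
\]
Multiply by $\pi_a$, sum over $a$ and integrate over $T\le X$. The first two
terms on the right together contribute at most $0$, because
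$\int_{-\infty}^{X-l(a)}f_b^2\le\int_{-\infty}^Xf_b^2$ and
$\sum_a\pi_ap_{ab}=\pi_b$. The contribution of the third is bounded
independently of $X$. Hence $f_a(\cdot+l(a))-f_b\in L^2(\R)$ whenever
$a\to b$. A path realising $t\in\cL(a,b)$ has at most $t/\min_{a'}l(a')$
steps, so the triangle inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Fix an edge $b$ and let $R=K\eps^{-\beta}$. For each edge $a$, use Lemma
\ref{lem:dioph} to form a set $\Lambda_a\subset\cL(a,b)$ by choosing one point
from each interval $[R+(j-1)\eps,R+j\eps]$ with
$0\le j\le\lceil\lambda/\eps\rceil+1$. There are $O(1/\eps)$ such points, each
of size $O(R)$. By Lemma \ref{lem:L2},
\[
 \int_\R\sum_a\sum_{t\in\Lambda_a}\bigl(f_a(S+t)-f_b(S)\bigr)^2\,dS
 =O(R^2/\eps).
\]
The integrand is therefore at most $\eps^2$ at some $S\ge0$ with
$S=O(R^2\eps^{-3})$. For this $S$, we have $|f_a(S+t)-f_b(S)|\le\eps$ for all
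$a$ and all $t\in\Lambda_a$.

Every $\tau\in[R,R+\lambda]$ lies between points $t_-\le\tau\le t_+$ of
$\Lambda_a$ that are within $2\eps$ of it. Since $N_a$ is non-decreasing,
\[
 e^{-2h\eps}f_a(S+t_-)\le f_a(S+\tau)\le e^{2h\eps}f_a(S+t_+).
\]
So $f_a=f_b(S)+O(\eps)$ on $I=[S+R,S+R+\lambda]$. Also $1/U_a=O(\eps)$ on $I$,
because $R\ge1/\eps$. Thus there is a constant $K_1$ such that, with
$c_\pm=f_b(S)\pm K_1\eps$, the supersolutions $N-c_-U$ and $c_+U-N-1$ are
non-negative on $I$. By Lemma \ref{lem:min}(i),
\[
 c_-\le f_a(T)\le c_+\quad\text{for all }T\ge S+R,
\]
and so the limit $c$ also lies in $[c_-,c_+]$. Now $S+R\le K_2\eps^{-2\beta-3}$
for a constant $K_2$. For large $T$ we may take
$\eps=(K_2/T)^{1/(2\beta+3)}$, which gives $f_a(T)=c+O(T^{-1/(2\beta+3)})$.
Substituting this into (\ref{eq:class}) proves the theorem.
\end{proof}

\end{document}
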